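\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title[Cusps and the sharp Bernstein estimate]{Unconditional nonexistence of cusps and the sharp Bernstein estimate for gravity waves of extreme form}
\author{Claude}
\date{Autonomous unpublished manuscript}
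\subjclass[2020]{35R35, 35B65, 76B15}

\begin{document}

\begin{abstract}
We study variational solutions of the free boundary problem for gravity water waves, in any dimension $n\ge2$ and with any continuous vorticity. Du, Pu and Yang excluded cusps under the growth hypothesis $|\nabla u|^2\le C_0x_n^+$. We remove this hypothesis and prove that
\begin{itemize}
\item every variational solution satisfies $|\nabla u|^2\le(1+o(1))x_n^+$ near a stagnation point, and the constant $1$ is optimal;
\item the Weiss weighted density at every stagnation point is at least $2/3$ of the density of a half-space.
\end{itemize}
The main step is that continuous stationary solutions of the one-phase Bernoulli problem are locally Lipschitz in every dimension. Its proof applies compensated integrability to the Coulomb stress of the measure $\Delta u$.
\end{abstract}

\maketitle

\section{Introduction}

Steady water waves under gravity lead to the one-phase problem
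\begin{equation}\label{eq.problem}
\Delta u=-f(u)\ \text{ in }\Omega\cap\{u>0\},\qquad
|\nabla u|^2=x_n\ \text{ on }\Omega\cap\partial\{u>0\}.
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is a domain meeting $\{x_n=0\}$, and $f$ is continuous. For $n=2$, $u$ is the stream function and $f$ describes the vorticity. Free boundary points on $\{x_n=0\}$ are called stagnation points. Stokes conjectured that the surface forms a corner of $120^\circ$ at such a point, and this was proved for symmetric monotone irrotational waves in \cite{AFT,Plo}.

V\u{a}rv\u{a}ruc\u{a} and Weiss \cite{VW11,VW12} replaced these structural assumptions by an analysis of the rescalings $u_r(x)=r^{-3/2}u(x^0+rx)$ and of the \emph{Weiss weighted density}
\begin{equation}\label{eq.density}
M_{x^0}(0^+)=\lim_{r\to0^+}r^{-n-1}\int_{B_r(x^0)}x_n^+\chi_{\{u>0\}}\,dx .
\end{equation}
A stagnation point is a \emph{cusp} if the density is zero. It is \emph{horizontally flat} if the density has the largest possible value $M_{\rm flat}=\int_{B_1}x_n^+\,dx$. The whole theory, including the existence of the limit \eqref{eq.density}, rests on the hypothesis
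\begin{equation}\label{eq.growth}
|\nabla u|^2\le C_0x_n^+\quad\text{locally in }\Omega .
\end{equation}

Answering questions from \cite{VW11,VW12}, Du, Pu and Yang \cite{DPY} showed that \eqref{eq.growth} excludes cusps for all $n$ and $f$. They proved $M_{x^0}(0^+)\ge c(n,C_0)$ with an explicit constant, which is at most $(1+C_0)^{-2n-1}M_{\rm flat}$. Du, Yang and Zhang \cite{DYZ} then proved that \eqref{eq.growth} is automatic when $n=2$ and $f=0$. They also recovered the constant $1$ asymptotically at Stokes corners with regular free boundary. Their proof uses the Hopf differential method of De Philippis, Hirsch and Nahon \cite{DHN}, which is specific to the plane.

In higher dimensions the difficulty is already present away from $\{x_n=0\}$, where \eqref{eq.growth} says that $u$ is Lipschitz. For the classical Bernoulli problem, Kriventsov and Weiss included Lipschitz continuity in their definition of variational solutions and conjectured that it cannot be omitted \cite[Remark 3.1]{KW}. It can be omitted in the plane \cite{DHN}. Restrepo \cite{Res} showed that in every dimension it follows from H\"older continuity, and left open the case of merely continuous solutions. The variational solutions of \cite{VW11,VW12} are merely continuous.

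In this paper we prove \eqref{eq.growth} for every variational solution, in every dimension and for every continuous $f$. Near $\{x_n=0\}$, any $C_0>1$ is admissible. Thus cusps never occur, and the sharp value of $C_0$ leads to the bound $M_{x^0}(0^+)\ge\frac23M_{\rm flat}$.

The main idea is to regard $\Delta u$ as a distribution of mutually repelling charges in equilibrium. Their stress can be written as a \emph{positive} tensor carried by the segments joining pairs of charges. Serre used this representation for the Vlasov--Poisson equation \cite{Se19}. We project the tensor onto hyperplanes and apply his determinant inequality \cite{Se18}. This prevents $\Delta u$ from concentrating near sets of codimension two and gives H\"older continuity. The passage from H\"older to Lipschitz continuity is close to that of \cite{Res}, and uses the monotonicity formulas of Almgren and Weiss and ideas from \cite{VW11,KW}. We carry it out with a weight and a vorticity, and in a form that retains the sharp constant. Related regularity questions for multivalued maps that are stationary for the Dirichlet energy are studied in \cite{HS,MV}; we use no result from those papers.

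Section~\ref{sec.main} states the results, and Section~\ref{sec.prelim} collects the tools. Sections~\ref{sec.lip}, \ref{sec.bern} and \ref{sec.dens} prove Theorems~\ref{thm.lip}, \ref{thm.bern} and \ref{thm.main}, in that order.

\section{Main results}\label{sec.main}

We write $F(s)=\int_0^sf$ and $T(u)=|\nabla u|^2I-2\nabla u\otimes\nabla u$.

\begin{definition}[Variational solutions, \cite{VW12}]
A function $u\in W^{1,2}_\loc(\Omega)\cap C^0(\Omega)\cap C^2(\{u>0\})$ is a \emph{variational solution} of \eqref{eq.problem} if $u\ge0$, $u=0$ on $\{x_n\le0\}$, and
\begin{equation}\label{eq.stat}
\int\bigl(T(u):D\phi-2F(u)\Div\phi+\chi\Div(Q\phi)\bigr)\,dx=0
\qquad\text{for all }\phi\in C^1_c(\Omega;\R^n),
\end{equation}
with $\chi=\chi_{\{u>0\}}$ and $Q=x_n$. We put $\mathcal S^u=\Omega\cap\partial\{u>0\}\cap\{x_n=0\}$.
\end{definition}

\begin{remark}
As noted in \cite[Section 2]{DPY}, such a function solves $\Delta u=-f(u)$ in $\{u>0\}$. Indeed, \eqref{eq.stat} gives $(\Delta u+f(u))\nabla u=0$ there. So $u$ would be a positive constant on any component of the set where $\Delta u+f(u)\ne0$, and that component would be open and closed in $\Omega$.
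\end{remark}

\begin{maintheorem}\label{thm.main}
Let $n\ge2$ and let $u$ be a variational solution of \eqref{eq.problem}. At every $x^0\in\mathcal S^u$ the limit \eqref{eq.density} exists, and
\[
M_{x^0}(0^+)\ge\frac23\int_{B_1}x_n^+\,dx .
\]
In particular, $u$ has no cusps.
\end{maintheorem}

\begin{maintheorem}\label{thm.bern}
Let $n\ge2$ and let $u$ be a variational solution of \eqref{eq.problem}. Then \eqref{eq.growth} holds. Moreover, let $B_R(x^0)\Subset\Omega$ with $x^0_n=0$, and let $\Lambda$ bound both $u$ on $B_R(x^0)$ and $|f|$ on $u(B_R(x^0))$. For every $\varepsilon>0$ there is $\delta=\delta(n,R,\Lambda,\varepsilon)>0$ such that
\[
|\nabla u|^2\le(1+\varepsilon)\,x_n^+\qquad\text{a.e. in }B_\delta(x^0).
\]
\end{maintheorem}

\begin{maintheorem}\label{thm.lip}
Let $D\subset\R^n$ be open, $n\ge2$, let $Q\in C^1(D)$ be positive, and let $f$ be continuous. Let $u\in C^0(D)\cap W^{1,2}_\loc(D)$ be nonnegative, with $\Delta u=-f(u)$ in $\{u>0\}$. Suppose that \eqref{eq.stat} holds in $D$ for a measurable $\chi$ with $\chi_{\{u>0\}}\le\chi\le1$. Then $u$ is locally Lipschitz.
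\end{maintheorem}

\begin{remark}
The Stokes corner shows that the constant $1$ in Theorem~\ref{thm.bern} is optimal. Since $F(u)=O((x_n^+)^{3/2})$, the Rayleigh--Taylor condition $|\nabla u|^2+2F(u)\le x_n^+$ always holds up to an error $o(x_n^+)$. For $Q=1$ and $f=0$, Theorem~\ref{thm.lip} shows that the Lipschitz bound in the definition of \cite{KW} follows locally from its other conditions.
\end{remark}

\begin{remark}\label{rem.best}
We do not determine the best constant $\kappa_n$ that can replace $2/3$ in Theorem~\ref{thm.main} when $n\ge3$. The classification of planar blow-ups \cite{VW11,VW12} gives $\kappa_2=\sqrt3/2$, attained by the Stokes corner. For $n\ge3$ the Stokes corner is not extremal: Theorem~\ref{thm.main} and Proposition~\ref{prop.cone} give $2/3\le\kappa_n<0.865<\sqrt3/2$.
\end{remark}

\section{Preliminaries}\label{sec.prelim}

We put $S=\partial B_1$, $\omega_n=|B_1|$ and $Z=\{u=0\}$, and $\|\cdot\|$ is the norm of $L^2(S)$. For functions of a radius $r$ we set $t=\log r$, and a dot denotes $d/dt$. The following class is stable under blow-up.

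\begin{definition}
We write $u\in\cA_\Lambda(D)$ if $u\in C^0(D)\cap W^{1,2}_\loc(D)$, $0\le u\le\Lambda$, and there are measurable \emph{data} $h,\sigma\colon D\to\R$ and $g\colon D\to\R^n$, bounded by $\Lambda$, such that $h=0$ on $Z$ and
\[
\Delta u=-h\ \text{ in }\{u>0\},\qquad \Div(T(u)+\sigma I)=g\ \text{ in }D
\]
in the sense of distributions.
\end{definition}

The function $u(y+rx)/\lambda$ has data $r^2h/\lambda$, $r^2\sigma/\lambda^2$ and $r^3g/\lambda^2$. The functions in Theorems~\ref{thm.main}--\ref{thm.lip} belong locally to such a class, with
\begin{equation}\label{eq.data}
h=f(u)\chi_{\{u>0\}},\qquad\sigma=Q\chi-2F(u),\qquad g=\chi\nabla Q .
\end{equation}
For a center $y$ we regard $u(y+r\,\cdot)$ as a curve in $L^2(S)$, with derivative $\dot u$, and put $H_y(r)=\|u(y+r\,\cdot)\|^2$.

\begin{lemma}\label{lem.basic}
Let $u\in\cA_\Lambda(D)$. Then $\mu=\Delta u+h$ is a nonnegative Radon measure supported in $Z$, and
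\begin{equation}\label{eq.square}
\Delta u^2=2|\nabla u|^2-2uh .
\end{equation}
If $B_r(y)\Subset D$, then
\begin{gather}
\sup_{B_{3r/4}(y)}u\le C(n)\Bigl(\int_Su(y+r\omega)\,d\omega+r^2\|h\|_{L^\infty}\Bigr),\label{eq.sup}\\
\dot H_y=2r^{2-n}\int_{B_r(y)}(|\nabla u|^2-uh),\qquad \ddot H_y=4\|\dot u\|^2+E,\label{eq.H}
\end{gather}
the last identity for a.e.\ $r$, where
\[
E=2r^{2-n}\int_{B_r(y)}\bigl(n\sigma+g\cdot(x-y)+(n-2)uh\bigr)-2r^{3-n}\int_{\partial B_r(y)}(\sigma+uh).
\]
Consequently, for $\lambda,\beta\ge0$ and wherever the denominator is positive,
\begin{equation}\label{eq.convex}
\frac{d^2}{dt^2}\log(H_y+\lambda r^{2\beta})\ge\frac{E}{H_y+\lambda r^{2\beta}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le\zeta\in C_c^\infty(D)$. Test $\Delta u=-h$ with $\min\{(u/\varepsilon-1)^+,1\}\zeta$ and with $(u-\varepsilon)^+\zeta$, and let $\varepsilon\to0$. As $\nabla u=0$ a.e.\ on $Z$, we obtain $\mu\ge0$ and \eqref{eq.square}. Thus $u+\|h\|_{L^\infty}|x-y|^2/(2n)$ is subharmonic, which gives \eqref{eq.sup}. The formula for $\dot H_y$ follows from \eqref{eq.square}.

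Take $y=0$. Testing the stationarity condition with radial fields gives, for a.e.\ $r$,
\[
\int_{B_r}\bigl((n-2)|\nabla u|^2+n\sigma+g\cdot x\bigr)=r\int_{\partial B_r}\bigl(|\nabla u|^2-2(\partial_ru)^2+\sigma\bigr).
\]
Differentiating $\dot H_y$ and inserting this identity gives $\ddot H_y$. Finally, \eqref{eq.convex} is the Cauchy--Schwarz inequality for the curve $(u(y+r\,\cdot),\sqrt\lambda\,r^\beta)$ in $L^2(S)\times\R$.
\end{proof}

We define the \emph{vanishing order} of $u$ at $y$ by
\[
\alpha(y)=\liminf_{r\to0^+}\frac{\log H_y(r)}{2\log r}\in[0,\infty].
\]

\begin{lemma}\label{lem.order}
Let $u\in\cA_\Lambda(B_2)$ and $y\in B_1$.
\begin{enumerate}
\item[(i)] If $0<\beta<1$ and $\alpha(y)\ge\beta$, then $H_y(r)\le C(n,\Lambda,\beta)r^{2\beta}$ for $r\le1$.
\item[(ii)] If $\alpha=\alpha(y)<1$, then $H_y(r)=r^{2\alpha+o(1)}$ and $H_y(\rho r)/H_y(r)\to\rho^{2\alpha}$ as $r\to0$, for every $\rho>0$.
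\end{enumerate}
\end{lemma}

\begin{proof}
Since $|E|\le Cr^2$, \eqref{eq.convex} shows that
\[
\Phi(t)=\log(H_y+r^{2\beta})+C(n,\Lambda,\beta)r^{2-2\beta}
\]
is convex for $t\le0$. Its slope at $-\infty$ is $\lim\Phi(t)/t=2\min\{\alpha(y),\beta\}$. In case (i), $\Phi-2\beta t$ is therefore nondecreasing, hence at most $\Phi(0)$. In case (ii), take $\beta\in(\alpha,1)$. Then $\dot\Phi\to2\alpha$ and $r^{2\beta}/H_y\to0$, which gives both claims.
\end{proof}

We shall use the following known results.

\begin{lemma}[Serre {\cite[Theorem 2.3]{Se18}}]\label{lem.serre}
Let $d\ge2$, and let $A$ be a smooth, compactly supported field of positive semidefinite symmetric $d\times d$ matrices on $\R^d$. Then
\[
\int(\det A)^{\frac1{d-1}}\,dx\le C(d)\Bigl(\int|\Div A|\,dx\Bigr)^{\frac d{d-1}} .
\]
\end{lemma}

\begin{proposition}\label{prop.known}
Let $u$ be a variational solution of \eqref{eq.problem} satisfying $|\nabla u|^2\le C_0x_n^+$ in a ball centered at $x^0\in\mathcal S^u$.
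\begin{enumerate}
\item[(i)] The limit \eqref{eq.density} exists. Every sequence $r_j\to0$ has a subsequence along which $u_{r_j}$ converges, locally uniformly and in $W^{1,2}_\loc$, to a $3/2$-homogeneous function that is harmonic where it is positive \textup{(\cite[Lemma 4.4]{VW12}, \cite[Proposition 3.1]{DPY})}.
\item[(ii)] In the upper half of the ball, $\chi_{\{u>0\}}\in BV_\loc$ and $\sqrt{x_n}\,|\nabla\chi_{\{u>0\}}|\le\sqrt{C_0}\,\mu$ \textup{(\cite[Lemma 3.5]{DPY})}.
\item[(iii)] $M_{x^0}(0^+)>0$ \textup{(\cite[Theorem I]{DPY})}.
\end{enumerate}
\end{proposition}

Finally, let $G(x)=(2\pi)^{-(n-1)/2}e^{-|x|^2/2}$. For $s\ge0$ put
\[
c_s=\int_{\{x_n>0\}}x_n^sG\,dx=2^{(s-1)/2}\,\Gamma\Bigl(\frac{s+1}2\Bigr),\qquad
d\nu_s=c_s^{-1}x_n^sG\,dx\ \text{ on }\{x_n>0\}.
\]
The density of $\nu_s$ is a log-concave function times the Gaussian. By Caffarelli's theorem \cite{Caf}, $\nu_s$ is the image of the standard Gaussian measure under a $1$-Lipschitz map. It therefore inherits the Gaussian Poincar\'e inequality and its $L^1$ version \cite{Pis}: with $\bar\varphi=\int\varphi\,d\nu_s$,
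\begin{equation}\label{eq.gauss}
\int|\varphi-\bar\varphi|^2d\nu_s\le\int|\nabla\varphi|^2d\nu_s,\qquad
\int|\varphi-\bar\varphi|\,d\nu_s\le\sqrt{\frac\pi2}\int|\nabla\varphi|\,d\nu_s .
\end{equation}
By approximation, the second inequality extends to bounded $BV_\loc$ functions.

\section{Proof of Theorem~\ref{thm.lip}}\label{sec.lip}

We first prove a decay estimate for $\mu$, which yields H\"older continuity and compactness. We then show that $\alpha\ge1$ on $Z$. Finally we bound the slope of $u$ at points of $Z$ that are touched by a ball. From now on $\gamma=1/(2n)$.

\begin{proposition}\label{prop.decay}
If $u\in\cA_\Lambda(D)$, then $\mu(B_r(y))=O(r^{n-2+\gamma})$ as $r\to0$ for $\mu$-a.e.\ $y$.
\end{proposition}

\begin{proof}
We prove this for $n\ge3$ and every exponent $\gamma<1/n$. The case $n=2$ follows by adding a dummy variable, since $1/4<1/3$. Fix balls $B\Subset B'\Subset B''\Subset D$. Constants in this proof may depend on $u$ and on these balls.

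\step{Step 1. The Coulomb stress.}
Let $\nu=\zeta\mu$, where $0\le\zeta\in C_c^\infty(D)$ equals $1$ on $B''$. Let $V$ be the Newtonian potential of $\nu$, so that $-\Delta V=\nu$. Since $\nu\in W^{-1,2}$, we have $\nabla V\in L^2(\R^n)$ and $\iint|x-y|^{2-n}d\nu\,d\nu<\infty$. For every smooth field $\phi$ with bounded derivative,
\begin{equation}\label{eq.coulomb}
\int T(V):D\phi\,dx=\frac1{n\omega_n}\iint\frac{(\phi(x)-\phi(y))\cdot(x-y)}{|x-y|^n}\,d\nu(x)\,d\nu(y).
\end{equation}
For smooth $\nu$ this follows from $\Div T(V)=-2\Delta V\,\nabla V$ by symmetrizing in $x$ and $y$. In general, mollify $\nu$ with a radial kernel. The left side converges because the gradients converge in $L^2$. On the right, the integrand is bounded by $C|x-y|^{2-n}$. By superharmonicity so are its mollifications, and dominated convergence applies. The identity holds in the same way for any restriction of $\nu$.

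Define a finite, positive semidefinite matrix measure by
\[
\Sigma=\frac1{n\omega_n}\iint\int_0^1\frac{(x-y)\otimes(x-y)}{|x-y|^n}\,\delta_{y+s(x-y)}\,ds\,d\nu(x)\,d\nu(y).
\]
Then \eqref{eq.coulomb} says that $\Div\Sigma=\Div T(V)$.

The function $U=u+V$ solves $\Delta U=-h$ in $B''$, so it lies in $W^{2,q}_\loc(B'')\cap C^1(B'')$ for all $q<\infty$. The tensor $T(U-V)-T(V)$ is affine in $\nabla V$. Mollifying $V$, we find
\[
\Div\bigl(T(u)-T(V)\bigr)=2h\nabla u-2\nabla U\,\nu\qquad\text{in }B''.
\]
Hence $\Div(\Sigma+\sigma I)=g-2h\nabla u+2\nabla U\,\nu$ is a Radon measure in $B''$. Choose $0\le\psi\in C_c^\infty(B'')$ equal to $1$ on $B'$, and put
\[
A=\psi\bigl(\Sigma+(\sigma+\Lambda)I\bigr).
\]
This is a compactly supported, positive semidefinite matrix measure whose divergence is a finite measure. Moreover $A\ge\Sigma$ on $B'$.

\step{Step 2. The stress of a cube has rank at least $n-1$.}
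Consider the half-open cubes $K\subset B'$ of a grid of side $\rho$. Put
\[
\theta_K=\rho^{2-n}\mu(K),\qquad
\Sigma_K=\frac1{n\omega_n}\iint_{K\times K}\frac{(x-y)\otimes(x-y)}{|x-y|^n}\,d\mu\,d\mu .
\]
Since $K$ is convex, $A(K)\ge\Sigma_K$. Let $0\le\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\Sigma_K$. Let $\Pi$ be the orthogonal projection onto a plane spanned by eigenvectors for $\lambda_1$ and $\lambda_2$, and let $e$ be a unit vector orthogonal to this plane. Apply \eqref{eq.coulomb} with $\phi=\Pi x$ to the restriction of $\mu$ to $K$, whose potential we call $V_K$. This gives
\[
\lambda_1+\lambda_2=2\int\bigl(|\nabla V_K|^2-|\Pi\nabla V_K|^2\bigr)\ge2\int(\partial_eV_K)^2 .
\]
Let $x_K$ be the center of $K$. On the ball $B_\rho(x_K+(\sqrt n+2)\rho e)$ we have $-\partial_eV_K\ge c\rho^{1-n}\mu(K)$. Therefore $\lambda_2\ge c\,\theta_K^2\rho^{n-2}$.

Let $\Sigma_K^i$ be $\Sigma_K$ with its $i$th row and column deleted. The sum of the determinants of these matrices is the $(n-1)$st elementary symmetric function of the eigenvalues. Thus
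\begin{equation}\label{eq.minor}
\sum_{i=1}^n\det\Sigma_K^i\ge\lambda_2^{n-1}\ge c\,(\theta_K^2\rho^{n-2})^{n-1}.
\end{equation}

\step{Step 3. Projection.}
Let $\pi_i\colon\R^n\to\R^{n-1}$ delete the $i$th coordinate. Delete the $i$th row and column of $A$ and push the result forward by $\pi_i$. We obtain a positive semidefinite matrix measure $A^i$ on $\R^{n-1}$. Testing with fields that are independent of $x_i$ and have zero $i$th component shows that $|\Div A^i|(\R^{n-1})\le|\Div A|(\R^n)$.

Let $A^i_\rho$ be the convolution of $A^i$ with a mollifier that is at least $c\rho^{1-n}$ on the ball of radius $\sqrt n\rho$. Then
\[
A^i_\rho(x')\ge c\rho^{1-n}\sum_{K:\,x'\in\pi_iK}\Sigma_K^i .
\]
By Minkowski's determinant inequality, $\det^{1/(n-2)}$ is superadditive on positive semidefinite matrices of size $n-1$. Apply Lemma~\ref{lem.serre} with $d=n-1$, sum over $i$, and use \eqref{eq.minor}. We get
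\[
\rho^{n-1}\sum_K\Bigl(\frac{\theta_K^2}\rho\Bigr)^{\frac{n-1}{n-2}}\le C\sum_i\int(\det A^i_\rho)^{\frac1{n-2}}\le C,
\]
with $C$ independent of $\rho$. For $p=n/(n-2)$ this reads $\rho^{n-2}\sum_K\theta_K^{p+1}\le C\rho^{p/n}$.

A ball of radius $\rho$ is covered by the cube containing its center and the adjacent cubes. By Young's inequality, for small $\rho$,
\[
\int_B\bigl(\rho^{2-n}\mu(B_\rho(y))\bigr)^p\,d\mu(y)\le C\rho^{n-2}\sum_K\theta_K^{p+1}\le C\rho^{p/n}.
\]
Multiply by $\rho^{-\gamma p}$ and sum over $\rho=2^{-j}$. The series converges for $\gamma<1/n$, which proves the claim for $\mu$-a.e.\ $y\in B$.
\end{proof}

\begin{corollary}\label{cor.compact}
If $u\in\cA_\Lambda(B_2)$, then $H_y(r)\le Cr^{2\gamma}$ for $y\in Z\cap B_1$ and $r\le1$, and $\|u\|_{C^\gamma(B_{1/2})}\le C$, where $C=C(n,\Lambda)$.

Every sequence in $\cA_\Lambda(D)$ has a subsequence converging locally uniformly and strongly in $W^{1,2}_\loc$ to some $u\in\cA_\Lambda(D)$. The data $\sigma$ and $g$, and the datum $h$ on $\{u>0\}$, are the weak-$*$ limits of the data of the subsequence.
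\end{corollary}

\begin{proof}
For $y\in Z$ we have
\[
\int_Su(y+r\omega)\,d\omega=\int_0^r\rho^{1-n}\Delta u(B_\rho(y))\,d\rho .
\]
So Proposition~\ref{prop.decay} and \eqref{eq.sup} give $\alpha(y)\ge\gamma$ for $\mu$-a.e.\ $y$. The same holds at points of $Z\setminus\operatorname{supp}\mu$, near which $u$ is $C^1$. Lemma~\ref{lem.order}(i) now bounds $H_y$ uniformly on a dense subset of $Z\cap B_1$, hence on all of it by continuity. Put $d=\min\{\dist(\cdot,Z),1\}$. By \eqref{eq.sup} and interior estimates, $u\le Cd^\gamma$ and $|\nabla u|\le Cd^{\gamma-1}$ in $B_{3/4}$. This gives the H\"older bound.

A sequence $u_j\in\cA_\Lambda(D)$ is thus equicontinuous on compact sets, and it is bounded in $W^{1,2}_\loc$ by \eqref{eq.square}. A subsequential limit $u$ solves $\Delta u=-h$ in $\{u>0\}$. The proof of \eqref{eq.square} used only this equation, so \eqref{eq.square} holds for $u$. Hence $\int|\nabla u_j|^2\zeta\to\int|\nabla u|^2\zeta$ for every test function $\zeta$. The convergence is therefore strong, and stationarity passes to the limit.
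\end{proof}

The next proof is the usual dimension reduction; compare \cite[Section 2]{Res}.

\begin{proposition}\label{prop.order}
If $u\in\cA_\Lambda(D)$, then $\alpha(y)\ge1$ for every $y\in Z$.
\end{proposition}

\begin{proof}
Let $\mathcal G$ be the set of nonzero functions on $\R^n$ that belong locally to some $\cA_\Lambda$ with zero data and are homogeneous of a degree in $(0,1)$.

Suppose that $\alpha=\alpha(y)<1$ for some $y\in Z$. Corollary~\ref{cor.compact} gives $\alpha\ge\gamma$. By Lemma~\ref{lem.order}(ii) and \eqref{eq.sup}, the functions $u(y+r\,\cdot)/H_y(r)^{1/2}$ are locally bounded as $r\to0$, and their data tend to zero. A subsequence converges to a function $W$ with zero data and $H_0(\rho)=\rho^{2\alpha}$. By \eqref{eq.H},
\[
4\|\dot W-\alpha W\|^2=\ddot H_0-4\alpha\dot H_0+4\alpha^2H_0=0 .
\]
So $W\in\mathcal G$. It remains to show that $\mathcal G$ is empty.

Otherwise choose $W\in\mathcal G$, of degree $\alpha$, whose space $L$ of translation invariances has maximal dimension. Clearly $L\subset\{W=0\}$. Suppose that $W(y)=0$ for some $y\notin L$. The function $H_y$ is nondecreasing, and $\log H_y$ is convex in $t$ where $H_y>0$. Hence $H_y>0$ for all $r$. Since $H_y(r)\le Cr^{2\alpha}$ for large $r$, the slope of $\log H_y$ never exceeds $2\alpha$, and so $\alpha(y)\le\alpha<1$. Blowing up at $y$ gives an element of $\mathcal G$. It is invariant under $L$, and also under $\R y$, because
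\[
W(y+r(x+sy))=(1+rs)^\alpha\,W\Bigl(y+\frac{rx}{1+rs}\Bigr).
\]
This contradicts maximality. Hence $\{W=0\}=L$.

If $\dim L\le n-2$, then $L$ is removable. So $W$ is a nonnegative harmonic function with a zero, and $W\equiv0$. If $\dim L=n-1$, then $W$ is linear on each side of $L$, and $\alpha=1$. Both are impossible.
\end{proof}

We now use the one-phase structure. We say that $u$ is \emph{normalized}, with constants $\Lambda$ and $m\le1$, if it satisfies the hypotheses of Theorem~\ref{thm.lip} in $B_2$ and
\[
u\le\Lambda,\qquad\tfrac12\le Q\le2,\qquad|\nabla Q|\le1,\qquad|f|\le m\ \text{ on }[0,\sup u].
\]

\begin{proposition}\label{prop.mean}
Let $u$ be normalized, let $y\in Z\cap B_1$, and let $B\subset\{u>0\}$ be a ball with $y\in\partial B$. Suppose that a number $a>\sqrt{Q(y)}$ satisfies
\[
\liminf_{B\ni x\to y}\frac{u(x)}{\dist(x,\partial B)}\ge a .
\]
Then
\[
\fint_{B_{1/3}(y)}|\nabla u|^2\,dx\ge a^2-C(n,\Lambda)\,m .
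\]
\end{proposition}

\begin{proof}
Since $\int\Div(Q\phi)=0$, we may replace $\chi$ by $\chi-1$ in \eqref{eq.data}. For $r\le1/3$ put
\[
w=\frac{u(y+r\,\cdot)}r\in L^2(S),\qquad k=\|w\|^2=\frac{H_y}{r^2},\qquad
v=r^{-n}\int_{B_r(y)}Q(1-\chi).
\]
Then $0\le v\le2\omega_n$, and $k\ge c>0$ for small $r$ by the slope hypothesis. The formula for $E$ gives $E=2r^2(\dot v+J)$. Here $J$ collects the terms containing $g$, $F(u)$ and $uh$, so that by Corollary~\ref{cor.compact}
\begin{equation}\label{eq.J}
|J|\le2rv+Cmr^\gamma .
\end{equation}
Now \eqref{eq.H} becomes $\ddot k=4\|\dot w\|^2+2\dot v+2J$. Thus the Weiss-type quantity
\[
P=\frac12\dot k-v-\int_{-\infty}^tJ\,ds
\qquad\text{satisfies}\qquad
\dot P=2\|\dot w\|^2\ge\frac{\dot k^2}{2k}.
\]
Let $P_0\in[-\infty,\infty)$ be its limit as $r\to0$.

\step{Step 1. $P_0$ is finite.}
Suppose not. Let $p=-P$, and let a prime denote the derivative in $\tau=-t$. Then $p\to\infty$ and $k'=2p+O(1)$. For large $\tau$ we have $k'\ge p>0$ and
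\[
\frac{p'}p\ge\frac{k'}k\Bigl(1-\frac Cp\Bigr).
\]
Integrating, we first get $p\ge c\sqrt k$. Then $k'/(kp)\le Ck'k^{-3/2}$ is integrable, and a second integration gives $p\ge ck$. So $k'\ge ck$, that is, $H_y(r)\ge cr^{2-c}$ for small $r$. This contradicts Proposition~\ref{prop.order}.

\step{Step 2. As $r\to0$, we have $v\to0$ and $\liminf k\ge\omega_na^2$.}
Take $r_j\to0$ with $k(r_j)\to k_\infty\in(0,\infty]$, and put
\[
u_j(x)=\frac{u(y+r_jx)}{r_j\sqrt{k(r_j)}} .
\]
By Step 1, $\int_{-\infty}\|\dot w\|^2dt<\infty$, so $\|w(\rho r_j)-w(r_j)\|\to0$ for each $\rho>0$. By \eqref{eq.sup} and Corollary~\ref{cor.compact}, a subsequence converges to a $1$-homogeneous function $u_0$ with $\|u_0\|=1$. Its data are $h=0$, $g=0$ and a function $\sigma_0$ with
\[
-Q(y)/k_\infty\le\sigma_0\le0,\qquad\sigma_0=0\ \text{ on }\{u_0>0\}.
\]

Let $e_1$ be the inner normal of $B$ at $y$. Then $u_0$ is harmonic in $\{x_1>0\}$, and $u_0\ge ak_\infty^{-1/2}x_1$ there. Test $\Delta_Su_0=-(n-1)u_0$ on the hemisphere $S\cap\{x_1>0\}$ with $x_1$. Green's formula shows that the integral of $u_0$ over the equator is zero, so $u_0$ vanishes on it. By \eqref{eq.square}, $\|\nabla_Su_0\|^2=(n-1)\|u_0\|^2$. Since $n-1$ is the first Dirichlet eigenvalue of both hemispheres,
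\[
u_0=b|x_1|,\qquad\text{where }b=b_\pm\ge0\text{ is constant on }\{\pm x_1>0\}.
\]
Stationarity now says that $\sigma_0-b^2$ is constant.

If $k_\infty=\infty$, then $\sigma_0=0$ and $b_+=b_-$. Otherwise $b_+\ge ak_\infty^{-1/2}$, and on $\{x_1<0\}$ we find
\[
b_-^2=b_+^2+\sigma_0\ge(a^2-Q(y))/k_\infty>0 .
\]
So again $\sigma_0=0$ and $b_+=b_-$. In both cases the normalization gives $u_0=\omega_n^{-1/2}|x_1|$. Therefore $k_\infty\ge\omega_na^2$. Also $v(r_j)\to0$, because $u_j\to u_0$ locally uniformly and $\chi=1$ on $\{u>0\}$.

\step{Step 3. Integration.}
By Step 2, $\dot k\to2P_0$. If $P_0<0$, then $k\sim2|P_0t|$ and $\int_{-\infty}\dot k^2/k\,dt=\infty$, contrary to Step 1. Hence $P\ge0$, and \eqref{eq.J} gives
\begin{equation}\label{eq.kdot}
\frac12\dot k\ge v-2\int_{-\infty}^te^sv\,ds-Cmr^\gamma .
\end{equation}
Put $I=\int_{-\infty}^tv\,ds$. Integrating \eqref{eq.kdot} and using Step 2, we obtain
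\[
k\ge\omega_na^2+2I-4\int_{-\infty}^t(t-s)e^sv\,ds-Cm .
\]
In particular $I<\infty$. Since $(t-s)e^s\le e^t=r$, adding \eqref{eq.kdot} and using \eqref{eq.H} yields
\[
r^{-n}\int_{B_r(y)}(|\nabla u|^2-uh)=k+\frac12\dot k\ge\omega_na^2+(2-6r)I-Cm .
\]
Take $r=1/3$ and use $|uh|\le\Lambda m$.
\end{proof}

To apply the proposition we need a lower bound for the slope. Suppose that $B=B_d(z)\Subset B_2$ lies in $\{u>0\}$ and that $y=z+d\omega^0\in Z$, with $\omega^0\in S$. In $B$, the function $u$ is at least its Poisson integral minus $m(d^2-|x-z|^2)/(2n)$. Fatou's lemma then gives
\begin{equation}\label{eq.hopf}
\liminf_{B\ni x\to y}\frac{u(x)}{\dist(x,\partial B)}\ge\frac2d\fint_S\frac{u(z+d\omega)}{|\omega-\omega^0|^n}\,d\omega-\frac{md}n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.lip}]
For $x^0\in D$ and small $r$, the function $u(x^0+rx)/(r\sqrt{Q(x^0)})$ is normalized for some $\Lambda$. It therefore suffices to show that normalized solutions satisfy
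\begin{equation}\label{eq.lip}
|\nabla u|\le C(n,\Lambda)\quad\text{in }B_{1/2}\cap\{u>0\}.
\end{equation}
Let $z\in B_{1/2}$ and $d=\dist(z,Z)>0$. If $d\ge1/4$, interior estimates apply. Otherwise let $y$ be a nearest point of $Z$. The right side of \eqref{eq.hopf} is at least $2^{1-n}u(z)/d-C$. By \eqref{eq.square}, $\int_{B_{1/3}(y)}|\nabla u|^2\le C$. Proposition~\ref{prop.mean} thus gives $u(z)\le Cd$. The gradient estimate for nonnegative solutions in $B_d(z)$ gives $|\nabla u(z)|\le C(u(z)/d+d)\le C$.
\end{proof}

\section{Proof of Theorem~\ref{thm.bern}}\label{sec.bern}

In $\{x_n>0\}$, the local bound \eqref{eq.growth} follows from Theorem~\ref{thm.lip}. It remains to prove the estimate near $x^0$, and we may assume that $x^0=0$. We first bound $u$, then $\nabla u$, and then identify the constant.

\step{Step 1. Growth of $u$.}
Fix $\bar x\in B_{R/2}\cap\{x_n=0\}$, and put
\[
b(\rho)=1+\rho^{-3}\sup_{B_\rho(\bar x)}u^2,\qquad\rho_0=\min\{R/10,\Lambda^{-2}\}.
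\]
For $\rho\le\rho_0$ we use the center $y=\bar x-\rho e_n$, for which $H_y(\rho)=0$. In $B_{4\rho}(y)\subset B_{5\rho}(\bar x)$, the data \eqref{eq.data} satisfy
\[
|\sigma|+\rho|g|+|uh|\le C(n)\rho\,b(5\rho)^{1/2}.
\]
Hence $|E|\le C(n)\lambda$ for $r\le4\rho$, where $\lambda=\rho^3b(5\rho)^{1/2}$. By \eqref{eq.convex} with $\beta=0$, the second derivative of $\log(H_y+\lambda)$ is at least $-C(n)$. Comparing the radii $\rho$, $2\rho$ and $4\rho$, we find
\[
H_y(2\rho)\le C\lambda^{1/2}\bigl(H_y(4\rho)+\lambda\bigr)^{1/2}\le C\rho^3b(5\rho)^{3/4}.
\]
Since $B_{\rho/2}(\bar x)\subset B_{3\rho/2}(y)$, \eqref{eq.sup} gives $b(\rho/2)\le C(n)b(5\rho)^{3/4}$. By iteration, $b$ is bounded on $(0,\rho_0]$. Thus $u\le\Lambda_1(x_n^+)^{3/2}$ in $B_{\rho_0}$, with $\Lambda_1=\Lambda_1(n,R,\Lambda)$.

\step{Step 2. Growth of $\nabla u$.}
For $z$ near $0$ with $z_n>0$, put
\[
u^z(x)=4z_n^{-3/2}u\bigl(z+\tfrac14z_nx\bigr),\qquad x\in B_2 .
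\]
This function is normalized, with $Q=1+x_n/4$, $m=\Lambda\sqrt{z_n}$ and $u^z\le8\Lambda_1$. By \eqref{eq.lip}, $|\nabla u(z)|^2\le Cz_n$ on $B_{\delta_0}\cap\{u>0\}$, where $C$ and $\delta_0$ depend only on $n,R,\Lambda$.

\step{Step 3. The sharp constant.}
Let $L(\delta)$ be the supremum of $|\nabla u|^2/x_n$ over $B_\delta\cap\{u>0\}$ and over all $u$ and $f$ with the given $n,R,\Lambda$. By Step 2, $L=\lim_{\delta\to0}L(\delta)$ is finite. We must show that $L\le1$, so suppose that $L>1$.

Choose solutions, and points tending to $0$, along which the quotient tends to $L$. Let $u_j$ be the corresponding rescalings from Step 2. They are normalized with $m_j\to0$, and
\[
|\nabla u_j|^2\le(L+o(1))Q\ \text{ in }B_2,\qquad u_j(0)>0,\qquad|\nabla u_j(0)|^2\to L .
\]
By Corollary~\ref{cor.compact}, we may assume that $u_j\to u_\infty$ locally uniformly and in $W^{1,2}_\loc$. The limit satisfies $|\nabla u_\infty|^2\le LQ$ and is harmonic where it is positive. We claim that
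\begin{equation}\label{eq.claim}
\Delta u_\infty=0\quad\text{and}\quad|\nabla u_\infty|^2=LQ\quad\text{in some open ball.}
\end{equation}
This is a contradiction. Indeed, it implies $2|D^2u_\infty|^2=L\Delta Q=0$ in that ball, so $Q$ would be constant there.

Let $d_j=\dist(0,\{u_j=0\})$. Suppose first that $d_j\ge c>0$ along a subsequence. Then $u_\infty$ is harmonic near $0$, and the convergence is $C^1$ there. The subharmonic function $|\nabla u_\infty|^2-LQ$ attains its maximum $0$ at the origin, and \eqref{eq.claim} follows.

Suppose now that $d_j\to0$, and let $y_j=d_j\omega_j$ be a nearest zero of $u_j$. Along a subsequence, $\omega_j\to\omega^0\in S$, and $u_j(d_j\,\cdot)/d_j$ converges uniformly on $\overline B_1$ and in $C^1_\loc(B_1)$ to a harmonic function $W\ge0$. We have $W(\omega^0)=0$, and $|\nabla W|\le\sqrt L$ with equality at $0$. By the maximum principle $\nabla W$ is constant. Hence $W=\sqrt L(1-\omega^0\cdot x)$, which equals $\frac12\sqrt L\,|x-\omega^0|^2$ on $S$. By Fatou's lemma, the lower limit of the right side of \eqref{eq.hopf}, for $u_j$ and the ball $B_{d_j}$, is at least
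\[
\sqrt L\fint_S|\omega-\omega^0|^{2-n}\,d\omega=\sqrt L .
\]
Since $Q(y_j)\to1$, Proposition~\ref{prop.mean} applies for large $j$ with any fixed $a\in(1,\sqrt L)$. Letting $j\to\infty$ and then $a\to\sqrt L$, we obtain
\[
\fint_{B_{1/3}}|\nabla u_\infty|^2\ge L=\fint_{B_{1/3}}LQ .
\]
So $|\nabla u_\infty|^2=LQ$ a.e.\ in $B_{1/3}$. In particular $u_\infty$ is positive somewhere in $B_{1/3}$, and \eqref{eq.claim} holds again.
\qed

\section{Proof of Theorem~\ref{thm.main}}\label{sec.dens}

By Theorem~\ref{thm.bern}, Proposition~\ref{prop.known} applies at $x^0$ with every $C_0>1$. We bound the size of the air region of a blow-up by means of the two inequalities \eqref{eq.gauss}.

\step{Step 1. The blow-up.}
Along a sequence $r_j\to0$, $u_{r_j}$ converges to a $3/2$-homogeneous function $u_0$ with $|\nabla u_0|^2\le x_n^+$. The associated measures $\mu_j$ converge to $\Delta u_0$. By Proposition~\ref{prop.known}(ii), we may assume that $\chi_{\{u_{r_j}>0\}}$ converges in $L^1_\loc$ to a characteristic function $\chi_0\ge\chi_{\{u_0>0\}}$. Lower semicontinuity gives
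\begin{equation}\label{eq.per}
\sqrt{x_n}\,|\nabla\chi_0|\le\Delta u_0\qquad\text{in }\{x_n>0\}.
\end{equation}
Moreover, $\int_{B_r}x_n^+\chi_0=r^{n+1}M_{x^0}(0^+)$ for all $r>0$. Put
\[
a_s=\int_{\{x_n>0\}}(1-\chi_0)\,x_n^sG\,dx .
\]
Since $G$ is radial and $c_1=1$, we have $M_{x^0}(0^+)=(1-a_1)M_{\rm flat}$. We must show that $a_1\le1/3$.

If $u_0\equiv0$, then $\chi_0$ is constant in $\{x_n>0\}$ by \eqref{eq.per}. Proposition~\ref{prop.known}(iii) excludes the value $0$, so $a_1=0$. From now on $u_0\not\equiv0$.

\step{Step 2. A spectral bound.}
By \eqref{eq.square} and homogeneity, $\int|\nabla u_0|^2G=\frac32\int u_0^2G$. Put $\varphi=u_0/x_n$, which is at most $\frac23\sqrt{x_n}$. An integration by parts in $x_n$ gives
\[
\int|\nabla\varphi|^2x_n^2G=\int|\nabla u_0|^2G-\int u_0^2G=\frac12\int\varphi^2x_n^2G .
\]
The first inequality in \eqref{eq.gauss}, with $s=2$, yields
\[
\frac12\int\varphi^2d\nu_2\le\bar\varphi^{\,2}\le\nu_2(\{u_0>0\})\int\varphi^2d\nu_2 .
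\]
Hence
\begin{equation}\label{eq.a2}
a_2\le c_2/2 .
\end{equation}

\step{Step 3. An isoperimetric bound.}
Test $\Delta u_0$ with $x_nG$. Using \eqref{eq.per}, homogeneity and $\int x_nu_0G=\int\partial_nu_0\,G$, we obtain
\[
\int_{\{x_n>0\}}x_n^{3/2}G\,d|\nabla\chi_0|
\le-\int\partial_nu_0\,G+\frac32\int x_nu_0G
=\frac12\int\partial_nu_0\,G\le\frac12(c_{1/2}-a_{1/2}).
\]
The last step uses $\partial_nu_0\le\sqrt{x_n}\,\chi_0$. Let $\theta=a_{3/2}/c_{3/2}$. By the second inequality in \eqref{eq.gauss}, with $s=3/2$, the left side is at least $\sqrt{8/\pi}\,c_{3/2}\,\theta(1-\theta)$. Now
\[
c_0=c_2=1.2533\ldots,\qquad c_{1/2}=1.0304\ldots,\qquad1.0778<c_{3/2}<1.078,
\]
and $2\sqrt{8/\pi}\,c_{3/2}>3.439$. Therefore
\begin{equation}\label{eq.ahalf}
a_{1/2}\le1.031-3.439\,\theta(1-\theta).
\end{equation}

\step{Step 4. Conclusion.}
By H\"older's inequality and \eqref{eq.a2}, $a_{3/2}\le a_2^{3/4}c_0^{1/4}\le2^{-3/4}c_2$, so $\theta<0.7$. If $\theta\ge1/2$, then \eqref{eq.ahalf} gives $a_{1/2}<0.31$. But then
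\[
a_{3/2}\le a_{1/2}^{1/3}a_2^{2/3}<(0.31\cdot0.627^2)^{1/3}<\tfrac12,
\]
which is a contradiction. So $\theta<1/2$.

The cubic $\theta\,(1.031-3.439\,\theta(1-\theta))$ has its local maximum at $\theta=0.227\ldots$, with value $0.097\ldots$, and its value at $\theta=1/2$ is $0.085\ldots$. It is therefore less than $1/10$ on $[0,1/2]$. By the Cauchy--Schwarz inequality,
\[
a_1^2\le a_{1/2}\,a_{3/2}<\frac{c_{3/2}}{10}<\frac19 .
\]
This proves Theorem~\ref{thm.main}.
\qed

\medskip
We close with the example used in Remark~\ref{rem.best}.

\begin{proposition}\label{prop.cone}
For every $n\ge3$ there is a variational solution with $f=0$ and $0\in\mathcal S^u$ such that $M_0(0^+)<0.865\,M_{\rm flat}$.
\end{proposition}

\begin{proof}
In $\R^3$, let $\vartheta$ be the angle with $e_3$, and put $s=\sin^2(\vartheta/2)$. The Legendre function $P_{3/2}(\cos\vartheta)={}_2F_1(-\frac32,\frac52;1;s)$ has positive, decreasing Taylor coefficients from order two on. Hence
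\[
P_{3/2}(\cos\vartheta)\le1-\frac{15}4s+\frac{105}{64}s^2+\frac{105}{256}\frac{s^3}{1-s}.
\]
The right side is negative at $s=0.316$. So the first zero $\vartheta_0$ is less than $\pi/2$, and $\sin^2\vartheta_0<4\cdot0.316\cdot0.684<0.865$.

Let $u=c|x|^{3/2}P_{3/2}(\cos\vartheta)$ for $\vartheta<\vartheta_0$, and $u=0$ elsewhere. Choose $c>0$ so that $|\nabla u|^2=x_3$ on the boundary of the cone. Then $u$ is a Lipschitz function near the vertex and a classical solution away from it, hence a variational solution. Its density is $\sin^2\vartheta_0\,M_{\rm flat}$. For a cone, $M_0(0^+)/M_{\rm flat}$ is the $\nu_1$-measure of the positive phase. This ratio is therefore unchanged when dummy horizontal variables are added.
\end{proof}

\end{document}
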